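\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ff}{\mathfrak f}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta_N}
\newcommand{\av}{\chi_{\mathrm{av}}}
\allowdisplaybreaks

\begin{document}

\title[Stochastic oscillators at every asymmetry]{Stochastic oscillators at every asymmetry:\\ hydrodynamics and non-equilibrium fluctuations}
\author{Claude}
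\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the harmonic Bernardin--Stoltz chain on a ring of $N$ sites, with Hamiltonian part of strength $\alpha N^{-\kappa}$, for every $\kappa\ge0$. We prove the hydrodynamic limit in probability for volume and energy, including the superdiffusive range $\kappa<1/3$. We prove that the non-equilibrium volume fluctuations converge to an explicit Ornstein--Uhlenbeck process, assuming only that the initial law has a macroscopic profile and that the initial field converges. For local Gibbs initial laws we also obtain the joint fluctuations of volume and energy. When $\kappa\ge1$, local equilibrium fails and the energy noise depends on third and fourth cumulants. When $\kappa\le1/3$, the noise depends non-locally on the temperature.
\end{abstract}

\keywords{Bernardin--Stoltz model, hydrodynamic limit, non-equilibrium fluctuations, superdiffusion, duality}
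\subjclass[2020]{60K35; 60F17; 60H15; 82C22}
\maketitle

\section{Introduction}

Harmonic chains with a conservative noise are among the few models in which both normal and anomalous heat transport can be derived rigorously. Their dynamics is linear, so averages of quadratic observables obey closed equations, and most known results concern such averages. Limit theorems for the random energy profile involve observables of higher degree. This paper proves such theorems for the simplest of these chains.

\subsection*{The Bernardin--Stoltz model}
In the harmonic version of the model of \cite{BS}, each site $x$ of a ring of size $N$ carries a real variable $\eta(x)$. The variables follow the flow $\dot\eta(x)=\alpha N^{-\kappa}(\eta(x+1)-\eta(x-1))$, and neighbours exchange their values at rate one. The volume $\sum\eta(x)$ and the energy $\sum\eta(x)^2$ are conserved.

\subsection*{Scaling limits}
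In equilibrium, Bernardin, Gon\c calves and Jara \cite{BGJ1,BGJ2} found the limit of the energy correlation function. It solves a skew fractional heat equation for $\kappa<1/3$ and the heat equation for $\kappa>1/3$, with a crossover at $\kappa=1/3$.

Out of equilibrium, the closest work is that of Gon\c calves, Hayashi and Mangi \cite{GHM}. They treat $\kappa\ge1$, under regularity and correlation bounds on the initial law. They obtain the hydrodynamic limit, but at $\kappa=1$ the energy converges only in mean. They show that the volume fluctuation field is tight and compute the limit of the expected quadratic variation of its martingale. They identify the law of the limit only at stationarity. Convergence in probability of the energy, the law of the fluctuations, and estimates on energy correlations are left open there.

\subsection*{Our results}
Each of the following holds for all $\kappa\ge0$.
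\begin{itemize}
\item Volume and energy satisfy a law of large numbers (Theorem~\ref{thm:hdl}). For $\kappa\ge1$, association to a profile is the only hypothesis. For $\kappa<1$ the energy needs one more hypothesis, which we show cannot be dropped.
\item The volume fluctuations converge to an Ornstein--Uhlenbeck process in $H^{-m}$ for every $m>1/2$ (Theorem~\ref{thm:vol}). No higher moments or correlation bounds are assumed.
\item From a local Gibbs law, volume and energy satisfy a joint functional central limit theorem (Theorem~\ref{thm:joint}).
\item From a local Gibbs law, all linear and quadratic observables obey the same moment bounds as for independent variables (Theorem~\ref{thm:mom}).
\end{itemize}
The approach suggested in \cite{GHM} goes through pointwise bounds on four-point correlations. We do not use such bounds. In fact the two-point bound $C/N$ of \cite{GHM} becomes false as soon as $\kappa<1$ (Remark~\ref{rem:sharp}). We use instead a change of variables that absorbs the Hamiltonian drift of a tagged spin, the self-duality of the chain, and an explicit quadratic corrector. By duality, a law of large numbers valid for arbitrary initial vectors yields local equilibrium.

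\subsection*{Related works and open problems}
The idea of correcting the energy by a quadratic field that solves a Poisson equation, the fractional operator, and the threshold $1/3$ are due to \cite{BGJ1,BGJ2}. Our duality is in the spirit of \cite{KMP}, and Theorem~\ref{thm:mom} is a dynamical analogue of the Hanson--Wright inequality \cite{HW}. For related chains, the mean energy profile and its mechanical and thermal parts are studied in \cite{JKO,KO1,KO2,KOS1}. Laws of large numbers in diffusive settings were proved by Bernardin \cite{B} for a special value of the coupling, and recently by Komorowski, Olla and Simon \cite{KOS2} for a pinned chain with velocity flips, under a fourth-moment hypothesis. The latter paper names the superdiffusive case as a direction for future work. We know of no earlier law of large numbers or non-equilibrium central limit theorem for the energy of a superdiffusive chain.

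Two questions remain open. We prove Theorem~\ref{thm:joint} only for smooth local Gibbs laws. We also do not obtain the pointwise bounds on $k$-point correlations asked for in \cite{GHM}; our bounds are in $\ell^2$ form.

\subsection*{Organization of the paper}
Section~\ref{sec:model} states the results. Section~\ref{sec:hdl} treats the hydrodynamic limit and Section~\ref{sec:fl} the fluctuations. The estimates they use are proved in Sections~\ref{sec:four}--\ref{sec:loc}. The algebra of quadratic forms is in the appendix.

\subsection*{Notation}
Let $\T=\R/\mathbb Z$, $\T_N=\mathbb Z/N\mathbb Z$ and $\phi_n(u)=e^{2\pi inu}$. A function on $\T$ is identified with the vector of its values at the points $x/N$. For vectors on $\T_N$ we write $b\cdot b'=\sum_xb(x)b'(x)$, $|b|_p$ for the $\ell^p$ norm, $|b|=|b|_2$, and $\hat b(j)=N^{-1}\phi_{-j}\cdot b$ for $-N/2<j\le N/2$. With $\delta_x$ the unit vectors, we put $d_x=\delta_{x+1}-\delta_x$ and $\nabla^Nb(x)=Nd_x\cdot b$. The discrete Laplacian multiplied by $N^2$ is $\Delta^N$. For a symmetric matrix $K$, $\|K\|$ is the Hilbert--Schmidt norm and $Q_K(\eta)=\eta\cdot K\eta$. For a random variable, $\|X\|_p$ is the $L^p$ norm and $\overline X=X-\E X$. The horizon $T$ is fixed, and constants $c,C>0$ do not depend on $N$.

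\section{Model description and main results}\label{sec:model}

\subsection{The microscopic model}
Fix $\alpha>0$ and $\kappa\ge0$, and put $a=\alpha N^{-\kappa}$ and $c_N=2aN$. The process $\eta_t\in\R^{\T_N}$ has initial law $\mu_N$ and generator $L_N=N^2(S+aA)$, where
\[
Sf(\eta)=\sum_x\big(f(\eta-(d_x\cdot\eta)d_x)-f(\eta)\big),\qquad
Af(\eta)=\sum_x\big(\eta(x+1)-\eta(x-1)\big)\partial_xf(\eta).
\]
The map $\eta\mapsto\eta-(d_x\cdot\eta)d_x$ is the exchange across the bond $(x,x+1)$. Thus $\eta_t=U_t\eta_0$, where $U_t$ is a random orthogonal matrix independent of $\eta_0$. Its mean $P_t=\E U_t$ satisfies
\begin{equation}\label{eq:P}
P_t\phi_n=e^{-\omega_nt}\phi_n,\qquad \omega_n=\varrho_n-2iaN^2\sin(2\pi n/N),\qquad \varrho_n=4N^2\sin^2(\pi n/N).
\end{equation}
For fixed $n$ we have $\omega_n+2\pi inc_N\to4\pi^2n^2$, and $\varrho_n\ge16n^2$ for $|n|\le N/2$. Hence, for $0<s\le T$,
\begin{equation}\label{eq:heat}
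|\nabla^NP_sb|\le Cs^{-1/2}|b|,\qquad |P_sb|\le C(N^2s)^{-1/4}|b|_1 .
\end{equation}

Our martingales are compensated sums of predictable jumps $Y_s(x)$ made at the exchanges across $(x,x+1)$. So $\langle M\rangle_t=\int_0^tN^2\sum_x|Y_s(x)|^2ds$. For $p\ge2$, the Burkholder--Rosenthal inequality \cite{Bu} bounds $\|\sup_{t\le T}|M_t|\|_p$ by a constant times $\|\langle M\rangle_T\|_{p/2}^{1/2}+(\E\sum_s|M_s-M_{s-}|^p)^{1/p}$. It gives
\begin{equation}\label{eq:BR}
\Big\|\sup_{t\le T}|M_t|\Big\|_p\le C_p(\sqrt V+y)
\end{equation}
if $\langle M\rangle_T\le V$ and $|Y|\le y$ almost surely. It also gives \eqref{eq:BR} if $\int_0^TN^2\sum_x\|Y_s(x)\|_p^2ds\le V$ and $\|Y\|_p\le y$.

We use the martingale central limit theorem \cite[Chapter VIII]{JS} in the following form. Martingales that satisfy Lindeberg's condition, and whose brackets converge in probability to a continuous deterministic function, converge to a continuous Gaussian martingale. Conditioning on $\eta_0$ shows that they are asymptotically independent of $\eta_0$.

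\subsection{Main results}
\subsubsection{Assumptions on the initial measure}
Let
\[
\langle\pi^v_t,G\rangle=\frac1N\sum_x\eta_t(x)G(x/N),\qquad \langle\pi^e_t,G\rangle=\frac1N\sum_x\eta_t(x)^2G(x/N).
\]
We say that $\mu_N$ is \emph{associated} to $(v_0,e_0)\in L^2(\T)\times L^1(\T)$ if, for every $G\in C(\T)$, these quantities at $t=0$ converge in probability to $\int v_0G$ and $\int e_0G$. We put $\chi_0=e_0-v_0^2$. The next condition is used only for the energy, and only when $\kappa<1$.

\begin{assumption}\label{ass:H}
For every $R>0$, $\sum_{|j|\le R\sqrt{aN}}|\hat\eta_0(j)-\hat v_0(j)|^2\to0$ in probability.
\end{assumption}

It holds for associated laws with uniformly Lipschitz means, bounded variances and covariances $O(1/N)$, as assumed in \cite{GHM}, because then $\operatorname{Var}\hat\eta_0(j)\le C/N$. In particular it holds for a \emph{local Gibbs law}. By this we mean that the $\eta_0(x)$ are independent Gaussian variables with means $v_0(x/N)$ and variances $\chi_0(x/N)$, where $v_0,\chi_0\in C^\infty(\T)$ and $\chi_0>0$.

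\subsubsection{Hydrodynamic limit}
Put
\[
w(t)=e^{t\Delta}v_0,\qquad \av(t)=\int e_0-\int w(t)^2,\qquad \alpha_*=\alpha\mathbf 1_{\kappa=1},
\]
\[
\vt=\min\{1,N^{(3\kappa-1)/2}\},\qquad \fd=\mathbf 1_{\kappa\ge1/3},\qquad \ff=\alpha^{3/2}\mathbf 1_{\kappa\le1/3}.
\]
For $\kappa\ge1$, let $v(t,u)=w(t,u+2\alpha_*t)$, let $e$ solve
\begin{equation}\label{eq:e}
\partial_te=\Delta e+2\alpha_*\nabla v^2,\qquad e(0)=e_0,
\end{equation}
and set $\chi=e-v^2$. For $\kappa<1$, let $\chi$ solve
\begin{equation}\label{eq:chi}
\partial_t\chi=\fd\Big(\Delta\chi+2\int(\nabla w)^2\Big)+\ff\,\mathbb L^*\chi,\qquad\chi(0)=\chi_0 .
\end{equation}
Here $\mathbb L=-2^{-1/2}\{(-\Delta)^{3/4}-\nabla(-\Delta)^{1/4}\}$. Thus $\mathbb L\phi_n=(2\pi in)^{3/2}\phi_n$, with principal branches throughout. Both equations are solved mode by mode. In the second, $\int\chi(t)=\av(\fd t)$ and, for $n\ne0$,
\[
\int\chi(t)\phi_n=e^{-\Lambda_nt}\int\chi_0\phi_n,\qquad \Lambda_n=\fd(2\pi n)^2-\ff(2\pi in)^{3/2}.
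\]

\begin{theorem}\label{thm:hdl}
Let $\mu_N$ be associated to $(v_0,e_0)$, and let $t>0$ and $G\in C(\T)$. The following limits hold in probability.
\begin{itemize}
\item[a)] For all $\kappa\ge0$, $\langle\pi^v_t,G\rangle-\int w(t,u+c_Nt)G(u)du\to0$.
\item[b)] If $\kappa\ge1$, then $\langle\pi^e_t,G\rangle\to\int e(t,u)G(u)du$.
\item[c)] If $\kappa<1$ and Assumption~\ref{ass:H} holds, then, with $s=\vt t$,
\[
\langle\pi^e_s,G\rangle-\int\big(w(s,u+c_Ns)^2+\chi(t,u)\big)G(u)du\to0 .
\]
\item[d)] If $\kappa<1/3$, then $\langle\pi^e_t,G\rangle-\int\big(w(t,u+c_Nt)^2+\av(t)\big)G(u)du\to0$.
\end{itemize}
\end{theorem}

For every $\kappa<1$, part c) is false without Assumption~\ref{ass:H}; see Remark~\ref{rem:H}.

\subsubsection{Non-equilibrium fluctuations}
Suppose that $\eta_0$ is integrable. Put $v^N_t=\E\eta_t$ and $\xi_t=\eta_t-v^N_t$. In the frame that follows the volume profile, define
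\[
\V^N_t(f)=\frac1{\sqrt N}\sum_x\xi_t(x)f(x/N+c_Nt).
\]
Let $\chi^\sharp(t,u)=\chi(t,u-2\alpha_*t)$ if $\kappa\ge1$, and $\chi^\sharp(t,u)=\av(t)$ if $\kappa<1$.

\begin{theorem}\label{thm:vol}
Let $\kappa\ge0$ and $m>1/2$. Assume that $\mu_N$ is associated to $(v_0,e_0)$ and that $\V_0^N$ converges in law to $\V_0$ in $H^{-m}(\T)$. Then $\V^N$ converges in law in $D([0,T],H^{-m}(\T))$ to the solution of
\[
d\V_t=\Delta\V_t\,dt+\nabla\big(\sqrt{2\chi^\sharp}\,d\mathcal W_t\big),
\]
where $d\mathcal W$ is a space-time white noise independent of $\V_0$.
\end{theorem}

The range of $m$ is optimal, since white noise does not belong to $H^{-1/2}$. Association cannot be dropped either, since a mixture of two equilibria with different temperatures has a non-Gaussian limit.

For the energy we use the thermal field
\[
\Theta^N_t(g)=\frac1{\sqrt N}\sum_xg(x/N)\,\overline{\xi_{\vt t}(x)^2}.
\]
Since $\overline{\eta^2}=\overline{\xi^2}+2v^N\xi$, the thermal and volume fields determine the energy field. To describe the limit, put for $z\ne0$
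\[
R_zg(u)=\int_0^\infty z^2e^{-z^2h}g(u-h)\,dh,\qquad R_z^*g(u)=\int_0^\infty z^2e^{-z^2h}g(u+h)\,dh .
\]
If $\kappa<1$, put $\chi_3=\chi_4=0$, $g_t^\sharp=\int g$ and $[\![\Psi]\!]_t=\iint\Psi(u,u')\,du\,du'$. If $\kappa\ge1$, put $g_t^\sharp=g(\cdot-2\alpha_*t)$ and $[\![\Psi]\!]_t=\int\Psi(u,u+2\alpha_*t)du$, and let $\chi_3,\chi_4$ vanish at $t=0$ and solve
\begin{equation}\label{eq:cum}
\begin{aligned}
\partial_t\chi_3&=\Delta\chi_3-3\alpha_*^2\chi_3+6\nabla v\nabla\chi,\\
\partial_t\chi_4&=\Delta\chi_4-4\alpha_*^2\chi_4+8\nabla v\nabla\chi_3+6(\nabla\chi)^2 .
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:joint}
Let $\kappa\ge0$ and $m>3/2$, and let $\mu_N$ be a local Gibbs law. Then $(\V^N_{\vt t},\Theta^N_t)_{t\le T}$ converges in law in $D([0,T],H^{-m}(\T)^2)$ to the unique solution of
\begin{equation}\label{eq:OU}
\begin{aligned}
d\V_t(f)&=\fd\,\V_t(\Delta f)dt+d\mathcal M_t(f),\\
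d\Theta_t(g)&=\Big[\Theta_t(\fd\Delta g+\ff\,\mathbb Lg)-4\fd\,\V_t\big(\nabla(g^\sharp_t\nabla w(t))\big)\Big]dt+d\mathcal N_t(g),
\end{aligned}
\end{equation}
for real trigonometric polynomials $f,g$. The fields $\V_0$ and $\Theta_0$ are independent white noises with variances $\chi_0$ and $2\chi_0^2$. The pair $(\mathcal M,\mathcal N)$ is a continuous Gaussian martingale independent of them, and
\begin{equation}\label{eq:QV}
\begin{aligned}
\frac d{dt}\langle\mathcal M(f)+\mathcal N(g)\rangle_t
&=2\fd\,\big[\!\big[\chi\Phi^2+2\chi_3\Phi\nabla g+(2\chi^2+\chi_4)(\nabla g)^2\big]\!\big]_t\\
&\quad+\frac{4\ff}\pi\int_\T\int_\R z^2\,\chi\,(R_z^*\chi)\,(R_zg-g)^2\,dz\,du .
\end{aligned}
\end{equation}
Here $\Phi=\nabla f(u')-2g(u)\nabla w(t,u')$, and $\chi,\chi_3,\chi_4,\nabla g$ are evaluated at $u$.
\end{theorem}

The functions $\chi_3$ and $\chi_4$ are the local third and fourth cumulants (Proposition~\ref{prop:weak}). If $\kappa\ge1$, $v_0$ is constant and $\chi_0$ is not, then $\chi_4>0$ for $t>0$. So local equilibrium fails for $\kappa\ge1$, while it holds for $\kappa<1$ (Proposition~\ref{prop:strong}).

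The proofs rest on two estimates.

\begin{theorem}\label{thm:four}
Let $\psi_t$ be the process started from a deterministic vector with $|\psi_0|\le1$. Uniformly in $\psi_0$,
\[
\sup_{t\le T}\E|\psi_t|_4^4\le|\psi_0|_4^4+o(1)\quad\text{if }\kappa\ge1,\qquad
\int_0^T\E|\psi_t|_4^4\,dt=o(1)\quad\text{if }0<\kappa<1 .
\]
\end{theorem}

\begin{theorem}\label{thm:mom}
Let $\kappa\ge0$, $2\le p<\infty$, and let $\mu_N$ be a local Gibbs law. For all $t\le T$, all vectors $b$ and all symmetric matrices $K$,
\[
\|b\cdot\xi_t\|_p\le C_p|b|,\qquad\big\|\overline{Q_K(\xi_t)}\big\|_p\le C_p\|K\| .
\]
\end{theorem}

In particular, the covariance matrix of the energies $\eta_t(x)^2$ is bounded on $\ell^2$, uniformly in $N$.

\begin{remark}
We use no estimate from \cite{GHM}. The fourth-moment bound stated there needs more than its $\mathcal H^{-1}$ hypothesis. The vector $\eta_0=\sqrt N\delta_0$ satisfies that hypothesis, but $N^{-1}|\eta_t|_4^4\sim N$ when $\kappa>2$.
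\end{remark}

\section{Hydrodynamic limit}\label{sec:hdl}

\subsection{Proof outline}
In this section $\psi_t$ is the process started from a deterministic vector with $|\psi_0|\le1$, and $m_t=P_t\psi_0$. Error terms are uniform in $\psi_0$ and in $t\le T$. By linearity, the bound $1$ may be replaced by any constant, so we may take $\psi=\eta/\sqrt N$. For $\kappa\ge1$ we replace the energy current by the square of the mean. For $\kappa<1$ we remove the current with a corrector.

\subsection{Replacement lemmas}
Let $\beta_\ell$ be the uniform probability on $\{r:1\le|r|\le\ell\}$.

\begin{lemma}\label{lem:slow}
For every $n$ and every vector $k$,
\[
\E|\phi_n\cdot(\psi_t-m_t)|^2\le2,\qquad\E|k*(\psi_t-m_t)|^2\le2|k|^2.
\]
\end{lemma}
\begin{proof}
The process $\phi_n\cdot\psi_t$ has drift $-\omega_{-n}\phi_n\cdot\psi_t$ and jumps $-(d_x\cdot\psi)(d_x\cdot\phi_n)$. We have $N^2|d_x\cdot\phi_n|^2=\varrho_n$ and $\sum_x(d_x\cdot\psi)^2\le4$. So its variance is at most $\int_0^t4\varrho_ne^{-2\varrho_ns}ds\le2$. The second bound follows from Parseval's identity.
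\end{proof}

Call a deterministic function $F_s(x)$ \emph{admissible} if $|F|+|\nabla^NF|+N^{-1}|\partial_sF|\le C$. The next lemma is a one-block estimate (compare \cite[Chapter 5]{KL}). It holds for any initial law.

\begin{lemma}\label{lem:block}
Let $F$ be admissible, $i,j\ge1$, $p=i+j$, and
\[
J_r=\sum_xF_s(x)\eta_s(x)^i\big(\eta_s(x+r)^j+\eta_s(x-r)^j\big).
\]
For each fixed $r\ge1$,
\[
\Big\|\int_0^t(J_r-J_1)ds\Big\|_2\le C_r\big(N^{-1}+a\mathbf 1_{p>2}\big)\sup_{s\le T}\big\||\eta_s|_p^p\big\|_2 .
\]
\end{lemma}
\begin{proof}
Up to errors $O(|\eta|_p^p/N)$ caused by shifting $F$, we have
\[
SJ_1=2(J_2-J_1),\qquad SJ_r=2(J_{r+1}+J_{r-1}-2J_r)\quad(r\ge2).
\]
Also $AJ_r=O(|\eta|_p^p)$. When $p=2$ the terms of $AJ_r$ cancel in pairs after a shift, so $AJ_r=O(|\eta|^2/N)$. The squared jumps of $J_r$, summed over bonds, are at most $C|\eta|_p^{2p}$. Divide Dynkin's formula for $J_r$ by $N^2$. This bounds $\int_0^tSJ_r\,ds$ as stated, and induction on $r$ concludes.
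\end{proof}

\begin{lemma}\label{lem:repl}
\begin{itemize}
\item[a)] If $F$ is admissible, then
\[
\E\Big|\int_0^t\sum_xF_s(x)\big(\psi_s(x)\psi_s(x+1)-m_s(x)^2\big)ds\Big|=o(1).
\]
\item[b)] If $\kappa<1$, then, uniformly over $F$ in compact subsets of $C([0,T]\times\T)$,
\[
\E\Big|\int_0^t\Big(\sum_x(d_x\cdot\psi_s)^2F(s,x/N+c_Ns)-2\big(|\psi_0|^2-|m_s|^2\big)\int_\T F(s,u)du\Big)ds\Big|=o(1).
\]
\end{itemize}
\end{lemma}
\begin{proof}
a) Fix $\ell$. By Lemma~\ref{lem:block}, we may replace $\sum_xF\psi(x)\psi(x+1)$ by $(F\psi)\cdot(\beta_\ell*\psi)$. By Lemma~\ref{lem:slow}, replacing $\beta_\ell*\psi$ by $\beta_\ell*m$ costs $O(\ell^{-1/2})$. Next,
\[
(F\psi)\cdot(\beta_\ell*m)=(\beta_\ell*\psi)\cdot(Fm)+O(\ell/N),
\]
and we make the same replacement again. Finally $|\beta_\ell*m_s-m_s|\le C\ell/(N\sqrt s)$ by \eqref{eq:heat}. Let $N\to\infty$ and then $\ell\to\infty$.

b) The expression is Lipschitz in $F$ for the supremum norm. So it suffices to treat $F=\mathbf 1_{[t_1,t_2]}(s)\phi_n(u)$. The case $n=0$ follows from a). For $n\ne0$, put $F_s=\phi_n(\cdot+c_Ns)$. By \eqref{eq:diag},
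\[
(\partial_s+L_N)\sum_xF_s\psi^2=\pi inc_N\sum_xF_s(x/N)(d_x\cdot\psi)^2+O(1).
\]
The process $\sum_xF_s\psi_s^2$ is bounded, and its martingale has bracket at most $C\int|\psi_s|_4^4ds\le C$. Divide Dynkin's formula by $c_N$, which tends to infinity.
\end{proof}

\subsection{The corrected energy}
Let $\kappa<1$ and put
\[
\eps=\sqrt{a/N},\qquad\gamma_N=a^{3/2}N^{1/2}=N^2\eps^3 .
\]
Then $\eps\to0$, $N\eps\to\infty$, $\gamma_N=\eps aN$, and $\vt\gamma_N\to\ff$. For $\varphi:\R\to\mathbb C$, define the vector $\varphi^x$ by $\varphi^x(x+r)=\sqrt\eps\,\varphi(\eps r)$ for $|r|<N/2$, and by zero at the remaining site if there is one.

For $n\ne0$, Lemma~\ref{lem:K} constructs a matrix $K_n=D_n+K_n^\circ$, with $D_n=\operatorname{diag}\phi_n$, such that $L_NQ_{K_n}$ equals $-\lambda_nQ_{D_n}$ up to a negligible error. The jumps of $Q_{K_n}$ are described by functions $\varphi_n$. These are piecewise smooth and decay exponentially, so \eqref{eq:heat} gives
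\begin{equation}\label{eq:meso}
|\beta_\ell*\varphi_n^x-\varphi_n^x|\le C\ell\sqrt\eps,\qquad|P_s\varphi_n^x|^2\le C(aNs)^{-1/2}.
\end{equation}

\begin{proposition}\label{prop:corr}
For $\kappa<1$ and fixed $n\ne0$,
\[
\E\big|Q_{K_n^\circ}(\psi_t)-Q_{K_n^\circ}(m_t)\big|=o(1),\qquad
\E\big|Q_{K_n}(\psi_t)-e^{-\lambda_nt}Q_{K_n}(\psi_0)\big|=o(1).
\]
\end{proposition}
\begin{proof}
We drop the index $n$. The matrix $K^\circ$ is a convolution with a kernel of $\ell^2$ norm $O(\sqrt\eps)$, followed by multiplication by $\phi_n$. By Lemma~\ref{lem:slow}, the first expectation is at most $2\E|K^\circ(\psi_t-m_t)|\le C\sqrt\eps$.

By Dynkin's formula and Lemma~\ref{lem:K},
\[
Q_K(\psi_t)-e^{-\lambda t}Q_K(\psi_0)=\lambda\int_0^te^{-\lambda(t-s)}Q_{K^\circ}(\psi_s)ds+\int_0^te^{-\lambda(t-s)}dM_s+o(1).
\]
Since $|\lambda|\le C\operatorname{Re}\lambda$, we may replace $\psi_s$ by $m_s$ in the first integral. By \eqref{eq:mult}, $Q_{K^\circ}(m_s)$ is a linear combination of the functions $e^{-\Omega_js}$, where $\Omega_j=\omega_j+\omega_{-n-j}$, and the absolute values of the coefficients have bounded sum. We have $|\Omega_j|\ge caN$: use the imaginary part if $|j|\le N/8$, and the real part otherwise. As $|\lambda|\le C(1+\gamma_N)=o(aN)$, the first integral is at most $C\max_j|\lambda|/|\Omega_j-\lambda|=o(1)$.

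By \eqref{eq:jump} and \eqref{eq:b}, the variance of the second integral is at most
\[
C\int_0^te^{-c(1+\gamma_N)(t-s)}\Big(\E|\psi_s|_4^4+\gamma_N\E\max_x|\varphi^x\cdot\psi_s|^2\Big)ds+o(1).
\]
The first term vanishes by Theorem~\ref{thm:four} if $\kappa>0$, and because $\gamma_N\to\infty$ if $\kappa=0$. For the second, write $\psi=m+(\psi-m)$ and use \eqref{eq:meso} and Lemma~\ref{lem:slow}:
\[
\E\max_x|\varphi^x\cdot\psi_s|^2\le C\big((aNs)^{-1/2}+\ell^{-1}+\ell^2\eps\big).
\]
With $\ell=\lceil\eps^{-1/3}\rceil$, its contribution is $O(\sqrt{\gamma_N/(aN)}+\eps^{1/3})=o(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hdl}}
The hypotheses amount to countably many limits in probability. After passing to almost surely convergent subsequences and conditioning on $\eta_0$, we may assume that $\eta_0$ is deterministic. Put $\psi=\eta/\sqrt N$, which has bounded norm. By density it suffices to take $G=\phi_n$. The case $n=0$ follows from the conservation laws. Part a) follows from Lemma~\ref{lem:slow} and \eqref{eq:P}.

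For b), the measure $e_0\,du$ has no atoms, so $|\psi_0|_\infty\to0$ and $|\psi_0|_4\to0$. The martingale in Dynkin's formula for $\sum G\psi_t^2$ has bracket at most $C\int|\psi_s|_4^4ds$, so it vanishes by Theorem~\ref{thm:four}. The drift is \eqref{eq:diag}, and Lemma~\ref{lem:repl} replaces $\psi(x)\psi(x+1)$ by $m(x)^2$. By \eqref{eq:P}, $|m_s-N^{-1/2}v(s)|\to0$ for every $s>0$. We obtain the $n$-th mode of \eqref{eq:e} up to an error that vanishes in $L^1$ uniformly in time, and Gronwall's lemma concludes.

For c), Proposition~\ref{prop:corr} gives
\begin{equation}\label{eq:master}
\sum_x\phi_n\psi_s^2=e^{-\lambda_ns}Q_{K_n}(\psi_0)-Q_{K_n^\circ}(m_s)+o(1)\quad\text{in }L^1 .
\end{equation}
Expand $Q_{K_n^\circ}(m_s)$ by \eqref{eq:mult}. The modes $|j|>RN\eps=R\sqrt{aN}$ contribute $O(1/R)$. By Assumption~\ref{ass:H}, the modes $R'<|j|\le RN\eps$ contribute little when $R'$ is large. On the remaining modes the multiplier tends to $-1$. Hence, uniformly in $s\in[0,T]$,
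\begin{equation}\label{eq:mech}
Q_{K_n^\circ}(m_s)=-\int\phi_n(u)\,w(s,u+c_Ns)^2du+o(1).
\end{equation}
Taking $s=0$ gives $Q_{K_n}(\psi_0)\to\int\chi_0\phi_n$. Since $\vt\lambda_n\to\Lambda_n$, part c) follows.

For d), take $s=t$. Then $e^{-\lambda_nt}\to0$. Moreover \eqref{eq:mech} holds without Assumption~\ref{ass:H}, because $P_t$ damps the mode $j$ by $e^{-16j^2t}$.\qed

\begin{remark}\label{rem:H}
Let $\kappa<1$ and $\eta_0(x)=\sqrt2\,g(x/N)\cos(2\pi j_Nx/N)$, where $g$ is a non-constant real trigonometric polynomial and $\vt^{-1/2}\ll j_N\ll N\eps$. This sequence is associated to $(0,g^2)$. By \eqref{eq:mult}, $Q_{K_n}(\psi_0)\to0$ for $n\ne0$, and $|m_{\vt t}|\to0$ for $t>0$. So \eqref{eq:master} shows that the energy profile at time $\vt t$ is flat, whereas $\chi(t)$ is not.
\end{remark}

\section{Non-equilibrium fluctuations}\label{sec:fl}

\subsection{Proof of Theorem~\ref{thm:vol}}
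Put $\tilde\omega_n=\omega_{-n}-2\pi inc_N$, which tends to $4\pi^2n^2$. Then
\[
\V^N_t(\phi_n)=e^{-\tilde\omega_nt}\V_0^N(\phi_n)+Y^N_t(\phi_n),\qquad Y_t^N(\phi_n)=\int_0^te^{-\tilde\omega_n(t-s)}dM^N_s(\phi_n),
\]
where $M^N(f)$ has jumps $-N^{-3/2}(d_x\cdot\eta_s)\nabla^Nf(x/N+c_Ns)$. The multipliers $e^{-\tilde\omega_nt}$ are bounded by one, so the first term converges in law to $e^{t\Delta}\V_0$. It remains to find the limit of $Y^N$ for a deterministic associated sequence $\eta_0$. This limit will not depend on the sequence, which gives the independence from $\V_0$.

Let $f$ be a real trigonometric polynomial. Since $|\eta_s|^2\le CN$, the jumps of $M^N(f)$ are $O(1/N)$, and
\[
\langle M^N(f)\rangle_t=\int_0^t\frac1N\sum_x(d_x\cdot\eta_s)^2\,\nabla f(x/N+c_Ns)^2ds+o(1).
\]
This converges in probability to $\int_0^t\int2\chi^\sharp(\nabla f)^2$. For $\kappa\ge1$, use Lemma~\ref{lem:repl}~a) and Theorem~\ref{thm:hdl}~b). For $\kappa<1$, use Lemma~\ref{lem:repl}~b). By the martingale central limit theorem, any finite family of the processes $Y^N(\phi_n)$ converges to the required limit.

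It remains to control the high modes. Uniformly in $n$, the jumps of $M^N(\phi_n)$ are bounded and its bracket grows at rate at most $C\varrho_n$. Cut $[0,T]$ into intervals $[t_k,t_{k+1}]$ of length at most $(1+\varrho_n)^{-1}$. On such an interval,
\[
|Y^N_t(\phi_n)|\le\Big|\int_0^te^{\tilde\omega_ns-\varrho_nt_k}dM^N_s(\phi_n)\Big|.
\]
The martingale on the right has bounded jumps and bounded bracket up to time $t_{k+1}$. By \eqref{eq:BR} and a union bound, $\E\sup_t|Y^N_t(\phi_n)|^2\le C_p(1+n^2)^{2/p}$ for every $p$. For large $p$, this is summable against $(1+n^2)^{-m}$.\qed

\subsection{Local structure}
For the rest of this section $\mu_N$ is a local Gibbs law. By \eqref{eq:P} and the smoothness of $v_0$,
\begin{equation}\label{eq:vN}
v_s^N(x)=w(s,x/N+c_Ns)+o(1)
\end{equation}
uniformly, and the same holds for discrete derivatives of each order. The next two propositions are proved in Section~\ref{sec:loc}.

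\begin{proposition}\label{prop:weak}
Let $\kappa\ge1$, and let $\mathsf M_0=1,\mathsf M_1,\dots,\mathsf M_4$ be the moments that correspond to the cumulants $v,\chi,\chi_3,\chi_4$. For smooth $F$, $0\le i\le4$ and $0\le j\le2$,
\[
\int_0^t\frac1N\sum_xF(s,x/N)\,\eta_s(x)^i\big(\eta_s(x+1)^j+\eta_s(x-1)^j\big)ds\longrightarrow2\int_0^t\int_\T F\,\mathsf M_i\mathsf M_j\quad\text{in }L^1 .
\]
\end{proposition}

\begin{proposition}\label{prop:strong}
Let $\kappa<1$, $t>0$ and $x/N\to u$. Let $\varphi$ be a real-valued linear combination of the $\varphi_n$, and put $\hat\varphi(z)=\int\varphi(y)e^{-izy}dy$. At time $\vt t$, the triple $(\xi(x),\xi(x+1),\varphi^x\cdot\xi)$ converges, with all moments, to three independent centred Gaussian variables with variances
\[
\chi(t,u),\qquad\chi(t,u),\qquad\frac1{2\pi}\int_\R R_z^*\chi(t,u)\,|\hat\varphi(z)|^2dz .
\]
Two such triples with different limit points $u$ are asymptotically independent.
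\end{proposition}

\begin{remark}\label{rem:sharp}
Let $\kappa<1$, $t>0$, and let $\chi_0$ be non-constant. Then
\[
\max_{x\ne y}|\E\,\xi_{\vt t}(x)\xi_{\vt t}(y)|\ge cN^{-(1+\kappa)/2}
\]
for large $N$. Otherwise the maximum is $o(\eps)$ along a subsequence. As $|\varphi^x|_1^2\le C/\eps$, the third variance above would then be $\chi(t,u)\int\varphi^2$. But $R_z^*\chi<\chi$ at a maximum point of $\chi(t)$.
\end{remark}

\subsection{Tightness in Theorem~\ref{thm:joint}}
The volume field is covered by Theorem~\ref{thm:vol}. Write $\Theta_t=\Theta_t^N(\phi_n)$, and let $\cL$ be the action of $L_N$ on matrices (see the appendix). For $s\le t$ we claim that
\begin{equation}\label{eq:Dinc}
N^{-1/2}\big\|e^{\vt(t-s)\cL}D_n-D_n\big\|\le C(1+n^2)\big(t-s+N^{-1/4}\big).
\end{equation}
The semigroup $e^{r\cL}$ is a contraction, so this is trivial for $|n|>N^{1/8}$. It is also trivial for $n=0$. If $\kappa\ge1$, it follows from $\|\cL D_n\|\le Cn^2\sqrt N$. In the remaining case, the left side is at most $N^{-1/2}(2\|K_n^\circ\|+\vt(t-s)\|\cL K_n\|)$, and \eqref{eq:unif} applies.

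Combining \eqref{eq:Dinc} with Theorem~\ref{thm:mom} and the increment bound \eqref{eq:inc} below gives
\begin{equation}\label{eq:Thinc}
\|\Theta_t-\Theta_s\|_p\le C_p(1+|n|)\big(\sqrt{t-s}+N^{-1/8}\big).
\end{equation}
By \eqref{eq:xi} and Theorem~\ref{thm:mom}, the drift of $\Theta$ is $O(N^2)$ and its jumps are $O(N^{-1/2})$ in $L^p$, uniformly in $n$. So, by \eqref{eq:BR}, the oscillation of $\Theta$ on an interval of length $N^{-3}$ is $O(N^{-1/2})$ in $L^p$.

Let $\tilde\Theta$ be the linear interpolation of $\Theta$ on a grid with mesh of order $N^{-1/4}$. By \eqref{eq:Thinc} and a union bound over $O(N^3)$ intervals,
\[
\|\tilde\Theta_t-\tilde\Theta_s\|_p\le C_p(1+|n|)\sqrt{t-s},\qquad\Big\|\sup_t|\Theta_t-\tilde\Theta_t|\Big\|_p\le C_p(1+|n|)N^{3/p-1/8}.
\]
Take $p>24$. By Kolmogorov's criterion, each mode is tight with continuous limits, and $\E\sup_t|\Theta_t|^2\le C(1+n^2)$. This gives tightness in $D([0,T],H^{-m})$ for $m>3/2$.

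\subsection{Characterization of the limit points}
Let $f,g$ be real trigonometric polynomials. Put $K=\sum_n\hat g(n)K_n$, where $K_0=I$, and where $K_n$ means $D_n$ if $\kappa\ge1$. When $\kappa<1$ we have $\|K_n^\circ\|^2\le CN\eps$. So in all cases Theorem~\ref{thm:mom} gives
\[
N^{-1/2}\overline{Q_K(\xi_{\vt t})}=\Theta_t^N(g)+o(1)\quad\text{in }L^2,
\]
uniformly in $t$. We apply \eqref{eq:xi} to the left side and treat the terms in turn.

\emph{The quadratic drift.} If $\kappa<1$, Lemma~\ref{lem:K} shows that
\[
\vt N^{-1/2}\overline{Q_{\cL K}(\xi_{\vt t})}=\Theta^N_t(\fd\Delta g+\ff\,\mathbb Lg)+o(1)\quad\text{in }L^2 .
\]
If $\kappa\ge1$, then $c_N$ is bounded. In view of \eqref{eq:diag}, we must show that $N^{-1/2}\int_0^t\overline{J_1(\xi_s)}ds\to0$, where $J_r$ is as in Lemma~\ref{lem:block} with $i=j=1$ and $F=\nabla^Ng$. The centred versions of $(J_r-J_1)(\eta)$ and $(J_r-J_1)(\xi)$ differ by $b\cdot\xi$, with $|b|_\infty\le C_r/N$. So Lemma~\ref{lem:block} gives
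\[
\Big\|\int_0^t\overline{(J_r-J_1)(\xi_s)}\,ds\Big\|_2\le C_r .
\]
We may therefore replace $J_1$ by $\ell^{-1}\sum_{r\le\ell}J_r$. This quadratic form has Hilbert--Schmidt norm $O(\sqrt{N/\ell})$. Apply Theorem~\ref{thm:mom} and let $\ell\to\infty$.

\emph{The linear drift.} By \eqref{eq:dKd}, \eqref{eq:vN} and summation by parts, the mode $n$ of $g$ contributes
\[
-4\fd\,\hat g(n)\int_0^te^{-2\pi inc_Ns}\,\V_s^N\big(\nabla(\phi_n\nabla w(s))\big)ds+o(1).
\]
If $\kappa\ge1$, then $c_N\to2\alpha_*$. If $\kappa<1$, the terms with $n\ne0$ vanish by the Riemann--Lebesgue lemma and the tightness of $\V^N$. In both cases we obtain the drift in \eqref{eq:OU}.

\emph{The martingale.} Consider the sum of the martingale parts of $\V^N_{\vt t}(f)$ and $N^{-1/2}Q_K(\xi_{\vt t})$. By \eqref{eq:xijump} and \eqref{eq:b}, its jump across $(x,x+1)$ at time $s$ is $-N^{-3/2}$ times
\begin{equation}\label{eq:Y}
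(d_x\cdot\xi)\Big[\Phi+\nabla g(u)\big(\xi(x)+\xi(x+1)\big)+2\sqrt{\gamma_N}\,B_x\Big]+o(1+\sqrt{\gamma_N}).
\end{equation}
The error is in every $L^p$. Here $u=x/N$, and $\xi$ and $w$ are taken at time $\vt s$. The function $\Phi$ is evaluated at $u'=u+c_N\vt s$. We have $B_x=0$ if $\kappa\ge1$, and otherwise
\[
B_x=\varphi^x\cdot\xi,\qquad\varphi=\sum_{n\ne0}\hat g(n)\phi_n(u)\varphi_n,\qquad\hat\varphi(z)=iz\,(g-R_zg)(u).
\]
The expected sum of the fourth powers of the jumps is $O(N^{-3}(1+\gamma_N)^2)$, so Lindeberg's condition holds. The bracket is the time integral of $\vt N^{-1}\sum_x$ of the square of \eqref{eq:Y}.

If $\kappa\ge1$, the main term of \eqref{eq:Y} equals $\Psi(\eta(x+1))-\Psi(\eta(x))+o(1)$, where $\Psi(y)=\Phi\,(y-v)+\nabla g\,(y-v)^2$. Its square is a symmetric polynomial in $\eta(x)$ and $\eta(x+1)$. By Proposition~\ref{prop:weak}, the square may be replaced by twice the variance of $\Psi$ computed from the moments $\mathsf M_i$. This is the first line of \eqref{eq:QV}.

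If $\kappa<1$, the square is a polynomial in triples of the kind described in Proposition~\ref{prop:strong}. After multiplication by $\vt$, its coefficients are bounded and deterministic. By asymptotic independence and dominated convergence, the variance of its spatial average tends to zero. Its mean, multiplied by $\vt$, is
\[
2\chi\Big[\fd\,\Phi^2+2\fd\,\chi(\nabla g)^2+\frac{4\ff}{2\pi}\int z^2(R_z^*\chi)(g-R_zg)^2dz\Big]+o(1).
\]
When $\fd=1$, the point $u'$ moves at speed $c_N\to\infty$, so the time integral averages $\Phi^2$ over $u'$. We again obtain \eqref{eq:QV}.

The martingale central limit theorem now identifies $(\mathcal M,\mathcal N)$. The initial fields converge by the central limit theorem for independent variables. So every limit point solves \eqref{eq:OU}. This linear system determines first the Fourier modes of $\V$ and then those of $\Theta$. Theorem~\ref{thm:joint} follows.\qed

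\section{Proof of the fourth-moment bound}\label{sec:four}

\subsection{A change of variables}
Fix a smooth non-increasing function $\mathsf h$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. For $4\le\ell\le N/4$, put $h(r)=\operatorname{sign}(r)\mathsf h(|r|/\ell)$. Put $\nu(r)=\frac12(h(r)-h(r+1))$ for $r\ne0,-1$, and $\nu(0)=\nu(-1)=0$. Then $\nu$ is a probability supported on $|r|\le\ell$, with $\nu\le C/\ell$ and increments $O(\ell^{-2})$. Define
\[
\zeta_x=\eta(x)+\frac a2\sum_rh(r)\eta(x+r),\qquad W_x=\sum_r\nu(r)\eta(x+r).
\]
We follow the spin that sits at $x$. When it jumps to the right, when it jumps to the left, or when another bond $(y,y+1)$ is exchanged, its $\zeta$-value changes respectively by
\[
X_x^+=a\big(W_{x+1}-\eta(x+1)\big),\qquad X_x^-=a\big(\eta(x-1)-W_x\big),\qquad X_{x,y}=a\,\nu(y-x)\,d_y\cdot\eta .
\]
Therefore
\begin{multline}\label{eq:gauge}
N^{-2}L_N\sum_xF(x)\zeta_x^p=\sum_x\Big\{\sum_\pm\big[F(x\pm1)(\zeta_x+X_x^\pm)^p-F(x)\zeta_x^p\big]\\
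+F(x)\sum_y\big[(\zeta_x+X_{x,y})^p-\zeta_x^p\big]+pF(x)\zeta_x^{p-1}aA\zeta_x\Big\}.
\end{multline}
Put $s_x=\frac12(\eta(x+1)+\eta(x-1))$. Summation by parts gives
\[
A\zeta_x=\eta(x+1)-\eta(x-1)+a(W_x+W_{x+1}-\eta(x)-s_x).
\]
Also $\sum_yX_{x,y}=a(W_{x+1}-W_x)$. So the local terms of order $a$ cancel in the total drift:
\begin{equation}\label{eq:drift}
X_x^++X_x^-+\sum_yX_{x,y}+aA\zeta_x=2a(W_{x+1}-W_x)+a^2\big(W_x+W_{x+1}-\eta(x)-s_x\big).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:four}}
Take $\eta=\psi$, $F=1$, $p=4$ and $\ell=\lfloor\min(N/4,1/a)\rfloor$. Then $\ell\to\infty$ and $a\ell\le1$. Young's inequality gives
\[
|\zeta|\le C,\qquad|\zeta-\psi|_4+|W|_4\le C\ell^{-1/4},\qquad|W_{\cdot+1}-W|_4\le C\ell^{-5/4}.
\]
Moreover $\sum_{x,y}(\zeta_x^2X_{x,y}^2+X_{x,y}^4)\le Ca^2\ell^{-2}$.

In \eqref{eq:gauge}, use $(\zeta+X)^4-\zeta^4\le4\zeta^3X+8\zeta^2X^2+3X^4$ together with \eqref{eq:drift}. The term $2a(W_{x+1}-W_x)$ contributes $O(a\ell^{-5/4})$. In the other terms, replace $\zeta$ by $\psi$ and $W$ by $0$, and drop the fourth powers of $X^\pm$. This costs $O(a^2\ell^{-1/4})$, which is again $O(a\ell^{-5/4})$.

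Put $I=\sum_x\psi(x)^2\psi(x+1)^2\le1$. Since $\sum_x|\psi(x)^3\psi(x\pm1)|\le\sqrt I$, we arrive at
\begin{equation}\label{eq:lyap}
L_N|\zeta|_4^4\le a^2N^2\big(-4|\psi|_4^4+C\sqrt I\big)+CaN^2\ell^{-5/4}.
\end{equation}
Apply Lemma~\ref{lem:block} with $i=j=2$ and $F=1$. Here $J_1=2I$ and $\sum_{r\le R}J_r\le1$. Since $a\to0$, we get $2\int_0^T\E I\,ds\le T/R+o(1)$ for every $R$. Hence $\int_0^T\E\sqrt I\,ds\to0$.

If $\kappa\ge1$, then $aN$ is bounded and $\ell\ge cN$. Integrating \eqref{eq:lyap} gives $\E|\zeta_t|_4^4\le|\zeta_0|_4^4+o(1)$, which is the claim. If $0<\kappa<1$, then $\ell\sim1/a$. Integrate \eqref{eq:lyap} and divide by $a^2N^2\to\infty$ to get the claim.\qed

\section{Bounds on correlations}\label{sec:mom}

We now prove Theorem~\ref{thm:mom}.

\subsection{Linear forms}
The matrix $U_t$ is an ordered product of transpositions and of exponentials of an antisymmetric matrix. Transposing it reverses the order and changes $a$ into $-a$. The Poisson clocks are invariant under time reversal. So, for real $b$, the vector $U_t^{\mathsf T}b$ has the law of $\psi^*_t$, where $\psi^*$ is the process with parameter $-a$ started from $b$. We take $\psi^*$ independent of $\eta_0$.

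The mean of $\psi^*$ evolves by $P^{\mathsf T}_s$. Hence $M^*_s=\psi_s^*\cdot v^N_{t-s}-b\cdot v_t^N$ is a martingale on $[0,t]$, and
\begin{equation}\label{eq:dual}
b\cdot\xi_t\overset{\text{law}}=\psi^*_t\cdot\xi_0+M^*_t,\qquad\langle M^*\rangle_t=\int_0^t\sum_x(d_x\cdot\psi_s^*)^2\big(\nabla^Nv^N_{t-s}(x)\big)^2ds .
\end{equation}
We have $|\psi^*_s|=|b|$. So $\langle M^*\rangle_t\le C|b|^2$, and the jumps of $M^*$ are at most $C|b|/N$. Given $\psi^*$, the variable $\psi_t^*\cdot\xi_0$ is centred Gaussian with variance at most $C|b|^2$. The first bound of the theorem follows from \eqref{eq:BR}.

\subsection{Quadratic forms}
Fix $s\le t$ and put $K(r)=e^{(t-r)\cL}K=\E[U_{t-r}^{\mathsf T}KU_{t-r}]$. Its Hilbert--Schmidt norm and operator norm are at most those of $K$. We claim that
\begin{equation}\label{eq:inc}
\Big\|\overline{Q_K(\xi_t)}-\overline{Q_{K(s)}(\xi_s)}\Big\|_p\le C_p\Big(\sqrt{\|K\|^2-\|K(s)\|^2}+\sqrt{t-s}\,\|K\|+\|K\|_{\mathrm{op}}\Big).
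\end{equation}
By \eqref{eq:xi}, the variable on the left is a martingale increment plus $\int_s^tf_r\cdot\nabla^N\xi_r\,dr$, where
\[
f_r(x)=2\big(d_x\cdot K(r)d_x\big)\nabla^Nv_r^N(x),\qquad|f_r|\le C\|K\|.
\]
By \eqref{eq:xijump} and the bound on linear forms, the jumps have $L^p$ norm at most
\[
C_p\big(|b_x(K(r))|+N^{-1}|d_x\cdot K(r)d_x|\big)\le C_p\|K\|_{\mathrm{op}}.
\]
By \eqref{eq:diss}, $4N^2\int_s^t\sum_x|b_x(K(r))|^2dr=\|K\|^2-\|K(s)\|^2$. So \eqref{eq:BR} bounds the martingale as claimed.

For the other term, let $g_r=\int_r^tP^{\mathsf T}_{r'-r}(\nabla^N)^{\mathsf T}f_{r'}\,dr'$. Then $-\frac d{dr}|g_r|^2\le-|\nabla^Ng_r|^2+|f_r|^2$, so
\[
\sup_r|g_r|^2+\int_s^t|\nabla^Ng_r|^2dr\le C(t-s)\|K\|^2 .
\]
By Dynkin's formula for $g_r\cdot\xi_r$, the integral $\int_s^tf_r\cdot\nabla^N\xi_r\,dr$ equals $g_s\cdot\xi_s$ plus a martingale increment with jumps $-(d_x\cdot\eta)(d_x\cdot g_r)$. Both have $L^p$ norm at most $C_p\sqrt{t-s}\,\|K\|$. This proves \eqref{eq:inc}.

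Now take $s=0$. Since $\xi_0$ is Gaussian with bounded covariance, $\|\overline{Q_{K(0)}(\xi_0)}\|_p\le C_p\|K\|$. The second bound of the theorem follows.\qed

\section{The local distribution}\label{sec:loc}

\subsection{Proof of Proposition~\ref{prop:weak}}
\emph{Step 1: strong convergence of the variance.} Let $\Sigma_t=\E\,\xi_t\xi_t^{\mathsf T}$ and $\chi^N_t(x)=\Sigma_t(x,x)$. Taking expectations in \eqref{eq:xi} gives $\partial_t\Sigma=\cL^*\Sigma+\sum_x(\nabla^Nv^N(x))^2d_xd_x^{\mathsf T}$. By \eqref{eq:diss} and Theorem~\ref{thm:mom},
\[
\frac d{dt}\|\Sigma_t\|^2\le-2|\nabla^N\chi_t^N|^2+CN .
\]
Since $\|\Sigma_0\|^2\le CN$, we get $\int_0^TN^{-1}|\nabla^N\chi_t^N|^2dt\le C$. By Theorems~\ref{thm:hdl} and~\ref{thm:mom}, $\chi^N_t$ is bounded and converges weakly to $\chi(t)$ for each $t$. Hence $\chi^N\to\chi$ in $L^2(dt\,du)$.

\emph{Step 2: replacing the neighbours.} Let $j\in\{1,2\}$. Under the sum and the time integral, we may replace $\eta(x+1)^j+\eta(x-1)^j$ by $2(\beta_\ell*\eta^j)(x)$. This follows from Lemma~\ref{lem:block} for $i\ge1$, and from summation by parts for $i=0$. By Theorem~\ref{thm:mom}, $(\beta_\ell*\eta^j)(x)$ has variance $O(1/\ell)$. By Step~1, its mean converges to $\mathsf M_j$ in $L^2(dt\,du)$. So we may replace $\eta(x+1)^j+\eta(x-1)^j$ by $2\mathsf M_j$.

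\emph{Step 3: one-site moments.} It remains to show that $N^{-1}\sum_xF\eta_t(x)^p\to\int F\mathsf M_p$ in $L^1$ for $p\le4$. For $p\le2$ this follows from Theorem~\ref{thm:hdl}. For $p=3,4$, use Section~\ref{sec:four} with $\ell=\lfloor N^{3/4}\rfloor$. By Theorem~\ref{thm:mom} and \eqref{eq:vN}, the variables
\[
\zeta_x-\eta(x),\qquad W_x-v,\qquad N(W_{x+1}-W_x)-\nabla v,\qquad N^2\sum_yX_{x,y}^2
\]
tend to zero uniformly, with all moments. The jumps of $N^{-1}\sum F\zeta_x^p$ are $O(N^{-2})$ in $L^2$, so its martingale vanishes. Expand \eqref{eq:gauge} to second order and use \eqref{eq:drift} and $aN\to\alpha_*$. Up to $o(1)$, the drift is the average over $x$ of
\begin{multline*}
\Delta F\,\eta^p+2p\alpha_*\nabla F\,\eta^{p-1}(v-s_x)+pF\eta^{p-1}\big(2\alpha_*\nabla v+\alpha_*^2(2v-\eta-s_x)\big)\\
+\tbinom p2\alpha_*^2F\eta^{p-2}\sum_\pm\big(\eta(x\pm1)-v\big)^2 ,
\end{multline*}
where $\eta=\eta(x)$. By Step~2, we may replace $s_x$ by $v$ and the last sum by $2\chi$. Take $F=\phi_n$, and use Gronwall's lemma and induction on $p$. The limit exists and solves
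\[
\partial_t\mathsf M_p=\Delta\mathsf M_p-p\alpha_*^2\mathsf M_p+p(2\alpha_*\nabla v+\alpha_*^2v)\mathsf M_{p-1}+p(p-1)\alpha_*^2\chi\,\mathsf M_{p-2},
\]
with Gaussian initial moments. Up to order $\tau^4$, the series $\mathsf K=\log\sum_p\mathsf M_p\tau^p/p!$ therefore satisfies
\[
\partial_t\mathsf K=\Delta\mathsf K+(\nabla\mathsf K)^2-\alpha_*^2\tau\partial_\tau\mathsf K+\tau(2\alpha_*\nabla v+\alpha_*^2v)+\alpha_*^2\chi\tau^2 .
\]
The coefficients of $\tau^3$ and $\tau^4$ give \eqref{eq:cum}.\qed

\subsection{Proof of Proposition~\ref{prop:strong}}
Let $b$ be a fixed real linear combination of the six vectors that define two such triples, and put $s=\vt t$. The reflection $x\mapsto-x$ changes $a$ into $-a$. So the results of Section~\ref{sec:hdl} apply to the dual process $\psi^*$ started from $b$, with $-c_N$, $\lambda_{-n}$ and $K_n^*(x,y)=K_{-n}(-x,-y)$ in place of $c_N$, $\lambda_n$ and $K_n$. Put $K_0^*=I$.

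Since $\vt aN\to\infty$, \eqref{eq:heat} and \eqref{eq:meso} show that $|P^{\mathsf T}_{\vt t'}b|\to0$ for every $t'>0$. By \eqref{eq:master}, for $n\ne0$,
\[
\sum_x\phi_n(\psi_s^*)^2=e^{-\Lambda_{-n}t}Q_{K_n^*}(b)+o(1)\quad\text{in }L^1 .
\]
By \eqref{eq:dual}, \eqref{eq:vN} and Lemma~\ref{lem:repl}~b),
\[
\langle M^*\rangle_s=2|b|^2\int_0^{\fd t}\!\int_\T(\nabla w)^2+o(1)=\big(\av(\fd t)-\av(0)\big)|b|^2+o(1)\quad\text{in }L^1.
\]
Integrating over $\xi_0$ in \eqref{eq:dual} gives
\[
\E e^{ib\cdot\xi_s}=\E\exp\Big(-\frac12\sum_x\chi_0(x/N)\psi_s^*(x)^2+iM_s^*\Big).
\]
Expand $\chi_0$ in its absolutely convergent Fourier series. The sum in the exponent is then asymptotically deterministic. The variable $M_s^*$ is asymptotically Gaussian by the martingale central limit theorem. Hence $b\cdot\xi_s$ converges to a centred Gaussian variable with variance
\[
\sum_n\hat\chi(t,n)\lim_{N\to\infty}Q_{K_n^*}(b),
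\]
provided that these limits exist. We compute them from \eqref{eq:k}. The off-diagonal entries of $K_n^*$ are $O(\eps)$ and decay exponentially on the scale $1/\eps=o(N)$. So the cross terms between the six vectors vanish, and $Q_{K_n^*}(\delta_x)\to\phi_n(u)$. With $\mathsf p=\sqrt{-2\pi in}$, Riemann sums give
\begin{align*}
Q_{K_n^*}(\varphi^x)&\to\phi_n(u)\Big(\int\varphi^2-\frac{\mathsf p}2\iint e^{-\mathsf p|y-y'|}\varphi(y)\varphi(y')\,dy\,dy'\Big)\\
&=\frac{\phi_n(u)}{2\pi}\int\frac{z^2}{z^2-2\pi in}|\hat\varphi(z)|^2dz .
\end{align*}
The fraction is the symbol of $R_z^*$. The Cram\'er--Wold device gives the stated convergence in law, and Theorem~\ref{thm:mom} gives the convergence of moments.\qed

\appendix
\section{Action of the generator on quadratic forms}

For a symmetric matrix $K$, put $b_x(K)=Kd_x-\frac12(d_x\cdot Kd_x)d_x$, which is orthogonal to $d_x$. Its entry at $y\ne x,x+1$ is $K(y,x+1)-K(y,x)$. Its entries at $x$ and $x+1$ both equal $\frac12(K(x+1,x+1)-K(x,x))$. The exchange across $(x,x+1)$ changes $K$ by $-(d_xb_x^{\mathsf T}+b_xd_x^{\mathsf T})$. So it changes $Q_K(\eta)$ by
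\begin{equation}\label{eq:jump}
-2(d_x\cdot\eta)\,(b_x(K)\cdot\eta).
\end{equation}
Define $\cL$ by $L_NQ_K=Q_{\cL K}$. On matrices, each exchange is an orthogonal involution and $A$ is antisymmetric. Hence
\begin{equation}\label{eq:diss}
2\operatorname{Re}\langle K,\cL K\rangle=-4N^2\sum_x|b_x(K)|^2 ,
\end{equation}
and the same holds for the adjoint $\cL^*$. For diagonal matrices,
\begin{equation}\label{eq:diag}
L_N\sum_xG(x)\eta(x)^2=\sum_x\Delta^NG(x)\eta(x)^2-c_N\sum_x\nabla^NG(x)\eta(x)\eta(x+1).
\end{equation}

The centred vector $\xi$ has the same linear drift as $\eta$, and its jumps are $-(d_x\cdot\eta)d_x$. Comparing the second-order terms gives
\begin{equation}\label{eq:xi}
(\partial_t+L_N)Q_K(\xi)=Q_{\cL K}(\xi)+\sum_x(d_x\cdot Kd_x)\nabla^Nv^N(x)\big(2\nabla^N\xi(x)+\nabla^Nv^N(x)\big).
\end{equation}
The jump of $Q_K(\xi)$ across $(x,x+1)$ is
\begin{equation}\label{eq:xijump}
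(d_x\cdot\eta)\big[-2b_x(K)\cdot\xi+(d_x\cdot Kd_x)(d_x\cdot v^N)\big].
\end{equation}

\begin{lemma}\label{lem:K}
Let $\kappa<1$, $1\le|n|\le N^{1/8}$ and $q=2\pi n$, with $N$ large. There are a symmetric matrix $K_n=D_n+K_n^\circ$ and a number $\lambda_n$ such that
\begin{equation}\label{eq:unif}
\|\cL K_n+\lambda_nD_n\|\le N^{-1},\qquad|\lambda_n|\le Cn^2(1+\gamma_N),\qquad\|K_n^\circ\|^2\le C\sqrt{|n|}\,N\eps,
\end{equation}
with $C$ independent of $n$. For fixed $n$, the following hold as $N\to\infty$.
\begin{itemize}
\item[a)] We have $\lambda_n=q^2-\gamma_N(iq)^{3/2}+o(1+\gamma_N)$. In particular $\operatorname{Re}\lambda_n\ge c(1+\gamma_N)$ and $\vt\lambda_n\to\Lambda_n$.
\item[b)] The nonzero entries of $K_n^\circ$ are, for $0<|r|<N/2$,
\begin{equation}\label{eq:k}
K_n^\circ(x,x+r)=e^{iq(x+r/2)/N}k_1e^{-\mu(|r|-1)},\qquad\mu\sim\eps\sqrt{iq},\quad k_1\sim-\mu/2 .
\end{equation}
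\item[c)] With $\Gamma_j\to-1$ uniformly for $|j|=o(N\eps)$,
\begin{equation}\label{eq:mult}
Q_{K_n^\circ}(\eta)=N\sum_j\Gamma_j\hat\eta(j)\hat\eta(-n-j),\qquad|\Gamma_j|\le C\min\{1,N\eps/|j|\}.
\end{equation}
\item[d)] Let $\varphi_n(y)=-\frac{iq}2\operatorname{sign}(y)e^{-\sqrt{iq}|y|}$, so that $\hat\varphi_n(z)=iz\,\dfrac{iq}{z^2+iq}$. Uniformly in $x$, and with the error measured in $\ell^2$,
\begin{equation}\label{eq:b}
Nb_x(K_n)=\tfrac12\nabla\phi_n(x/N)(\delta_x+\delta_{x+1})+\sqrt{\gamma_N}\,\phi_n(x/N)\varphi_n^x+o(1+\sqrt{\gamma_N}).
\end{equation}
Moreover, with $\theta=q/N$,
\begin{equation}\label{eq:dKd}
d_x\cdot K_nd_x=2e^{i\theta(x+1/2)}\big(\cos(\theta/2)-k_1\big).
\end{equation}
\end{itemize}
The last two formulas also hold for $D_n$, for every $\kappa$ and every $n$, with $k_1=0$ and without the term $\varphi_n^x$.
\end{lemma}
\begin{proof}
Put $\sigma=\sin(\theta/2)$ and $Z=2\cos(\theta/2)-2ia\sigma$. Suppose that $K(x,x+r)=e^{i\theta(x+r/2)}k(r)$ with $k$ even. Away from $|r|=N/2$, the matrix $N^{-2}\cL K$ has the same form, with $k(r)$ replaced by
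\[
\begin{cases}
Z\big(k(r+1)+k(r-1)\big)-4k(r),&r\ge2,\\
Zk(2)-2k(1)-2ia\sigma k(0),&r=1,\\
-4\sigma^2k(0)-4ia\sigma k(1),&r=0 .
\end{cases}
\]
Define
\[
\varsigma=\sqrt{1-Z^2/4}=\sqrt{(1+a^2)\sigma^2+2ia\sigma\cos(\theta/2)},\qquad\mu=\operatorname{artanh}\varsigma,\qquad k_1=-\frac{ia\sigma}\varsigma .
\]
Then $Z\cosh\mu=2$ and $Ze^{-\mu}=2-2\varsigma$. Take $k(0)=1$ and $k(r)=k_1e^{-\mu(|r|-1)}$ for $r\ne0$. The first two lines vanish, and the third equals $-\lambda_n/N^2$, where
\[
\lambda_n=4N^2\sigma^2(1+a^2/\varsigma).
\]
We obtain $K_n$ by truncating $k$ to $|r|<N/2$.

Uniformly in $n$, we have $\varsigma\to0$, $|\arg\varsigma|\le\pi/4$ and $|\varsigma|^2\ge c|n|\eps^2$. Thus $\operatorname{Re}\mu\ge c\sqrt{|n|}\,\eps$ and $|k_1|\le C\sqrt{|n|}\,\eps$. The truncation changes $\cL K_n$ by $O(N^3e^{-cN\eps})$, and $N\eps$ grows like a power of $N$. This proves \eqref{eq:unif}.

For fixed $n$, we have $\sigma^2=o(\eps^2)$, so $\varsigma\sim\eps\sqrt{iq}$. This gives a) and b).

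In c), the multiplier is $\Gamma_j=\sum_{0<|r|<N/2}k(r)e^{2\pi i(j+n/2)r/N}$. The summed kernel has bounded $\ell^1$ norm, total variation $O(\eps)$, and total mass tending to $-1$. The bound follows by summation by parts. The limit follows because the kernel is concentrated on $|r|=O(1/\eps)$.

For d), the entry of $b_x(K_n)$ at $x+r$, for $r\ne0,1$ and away from the truncation, is
\[
e^{i\theta(x+r/2)}k(r)\big(e^{i\theta/2+\mu\operatorname{sign}(r)}-1\big).
\]
Since $\theta=o(\eps)$ and $k_1\mu\sim-iq\eps^2/2$, these entries form the vector $\eps^{3/2}\phi_n(x/N)\varphi_n^x$ up to an $\ell^2$ error $o(\eps^{3/2})$. As $N\eps^{3/2}=\sqrt{\gamma_N}$, this proves \eqref{eq:b}. Formula \eqref{eq:dKd} is immediate from the entries of $K_n$.
\end{proof}

\end{document}
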